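\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newenvironment{Def}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{Rem}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{Notation}{\par\smallskip\noindent\textbf{Notation.}\ }{\par\smallskip}
\newenvironment{Proof}[1][{}]{\par\smallskip\noindent\textit{Proof#1:}\ }{\hfill$\Box$\par\smallskip}

\begin{document}

\title{Indistinguishable graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $q$ we construct non-isomorphic graphs of tree-width at most five which have the same partition function in every {\em spin model} with $q$ states. They also agree under every invariant whose one-vertex {\em connection matrix} has rank at most $q$. It follows that, for $k\ge5$, almost no graph of tree-width at most $k$ is determined by these invariants. The obstruction is not confined to linear methods: graphs of tree-width five, unlike forests, have no faithful encoding by tuples of field elements in which the graph operations become rational maps. The examples are iterated brackets, for an anticommutative operation on graphs with two marked vertices.
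\end{abstract}

\section{Introduction}

Many familiar invariants of graphs are partition functions of models in statistical mechanics, a point of view developed by de la Harpe and Jones \cite{HJ}. Taken all together the spin models determine a graph up to isomorphism \cite{L}. It is much less clear what can be seen with a fixed number of states. This question has been studied for two states by Andr\'en and Markstr\"om \cite{AM}, and more generally by Garijo, Goodall and Ne\v set\v ril \cite{GGN} and by Markstr\"om \cite{M}. A model with finitely many states passes only a finite-dimensional space of information across a cut of given size. Freedman, Lovász and Schrijver \cite{FLS} express this by saying that its connection matrices have finite rank, and most of the standard graph polynomials share the property \cite{GKM}.

Such invariants are at their best on graphs of bounded tree-width, which can be taken apart completely along small cuts. One may therefore hope that for each $k$ some single invariant of this kind classifies the graphs of tree-width at most $k$.

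The same hope has arisen, in a non-linear form, in the theory of automata. Albert and Lawrence \cite{AL} and Guba \cite{G} proved Ehrenfeucht's conjecture on word equations by encoding words as matrices and appealing to Hilbert's basis theorem. Seidl, Maneth and Kemper \cite{SMK} used a similar encoding to decide equivalence of tree-to-string transducers. Unordered forests can be encoded faithfully by polynomials \cite{BPS,Liu}, and Boiret, Pi\'orkowski and Schmude \cite{BPS} extended the method to them. Boja\'nczyk and Schmude \cite{BS} then proposed to treat graphs of bounded tree-width in this way, allowing division as well as the ring operations. They carried this out for a relaxation of isomorphism, and left the case of isomorphism open.

In this paper we show that neither hope can be realised once $k\ge5$. For each $d$ we give two rooted graphs of tree-width at most five which become isomorphic when a path of length $j\ge1$ is attached at the root if, and only if, $j\le d$. An invariant of small rank cannot distinguish the graphs at $j=d+1$, since its value there is determined by its earlier values. A fixed algebraic encoding fails for large $d$ by Hilbert's theorem. We do not settle the cases $k=2,3,4$, or the case of planar graphs. Nor do we decide the equivalence problem of \cite{BS}; we show only that a faithful encoding cannot be the way to it.

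Several known ideas enter the construction. Tutte's rotors \cite{T} use a symmetry to verify an identity on a spanning set. Graphs with pseudo-similar vertices \cite{GK}, and knots with a common surgery \cite{KP}, owe their coincidences to a symmetry which appears only when the right piece is attached. Our basic gadget transmits a reversal from one pair of vertices to another, as does the gadget of Cai, F\"urer and Immerman \cite{CFI}. Theirs is commutative in its two inputs. Ours is anticommutative, and it is this which allows any number of coincidences to be accumulated at one vertex without increasing the tree-width.

The paper has six sections. In section 2 we recall the invariants concerned and isolate the property of each that we need. In section 3 we state the main theorem, give the plan of its proof, and deduce that none of these invariants is complete. The next two sections supply the proof. Section 4 introduces the bracket and determines its isomorphisms, and section 5 iterates it. In section 6 we show that the failure is typical, using Schwenk's method of exchanging limbs \cite{S}, and that it persists for highly connected graphs.

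\section{Three kinds of invariant}

All graphs are finite and simple. An {\em invariant} is a function which takes equal values on isomorphic graphs. It is {\em complete} on a class of graphs if it takes different values on non-isomorphic members of the class.

A {\em tree decomposition} of a graph is a family of sets of vertices, called bags, indexed by the nodes of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. The graph has {\em tree-width} at most $k$ if there is such a decomposition with at most $k+1$ vertices in each bag.

\begin{Notation}
A {\em rooted graph} is a graph with one marked vertex. For a rooted graph $H$ and $j\ge1$, write $H[j]$ for the graph formed by identifying the root with one end of a new path with $j$ edges.
\end{Notation}

\begin{Def}
An invariant $f$ with values in a commutative ring $R$ has {\em order at most $d$} if there are $c_1,\ldots,c_d\in R$ such that
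\begin{equation}\label{rec}
f(H[d+1])=\sum_{j=1}^{d}c_j\,f(H[j])
\end{equation}
for every rooted graph $H$.
\end{Def}

\subsection{Partition functions}

\begin{Def}
A {\em spin model} with $q$ states over a commutative ring $R$ consists of a vector $\alpha\in R^q$ and a symmetric $q\times q$ matrix $\beta$ over $R$. Its partition function is
$$Z(G)=\sum_{\phi:V(G)\to\{1,\ldots,q\}}\ \prod_{v\in V(G)}\alpha_{\phi(v)}\prod_{vw\in E(G)}\beta_{\phi(v)\phi(w)}.$$
\end{Def}

Thus $Z(G)$ is the weighted number of homomorphisms from $G$ to a weighted graph on $q$ vertices. The weights may be taken to be independent indeterminates, which gives the general homomorphism polynomial of \cite{M}.

In an {\em edge model} with $q$ states the states are placed on the edges instead. A weight $w(m)\in R$ is given for each finite multiset $m$ of states. The partition function is the sum, over all assignments of states to edges, of the product of the weights of the multisets seen at the vertices.

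\begin{Proposition}\label{models}
The partition function of a spin model or an edge model with $q$ states has order at most $q$.
\end{Proposition}
\begin{Proof}
For a spin model let $h_a$ be the part of the sum $Z(H)$ in which the root has state $a$, and put $T_{ab}=\beta_{ab}\alpha_b$. Then $Z(H[j])=h^{t}T^{j}{\bf 1}$, where ${\bf 1}$ is the vector of ones.

For an edge model let $h_a$ be the sum of the products of the weights at the vertices of $H$, when one extra edge in state $a$ is present at the root. Put $T_{ab}=w(\{a,b\})$ and $z_a=w(\{a\})$. The partition function of $H[j]$ is then $h^{t}T^{j-1}z$.

In both cases $T$ is a $q\times q$ matrix independent of $H$, and (\ref{rec}) follows from the Cayley--Hamilton theorem.
\end{Proof}

\subsection{Connection matrices}

\begin{Def}
Let $f$ be an invariant with values in a field. Its {\em one-vertex connection matrix} has rows and columns indexed by rooted graphs. The entry in position $(F,H)$ is the value of $f$ on the graph formed from disjoint copies of $F$ and $H$ by identifying their roots.
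\end{Def}

\begin{Proposition}\label{rank}
If this matrix has rank at most $d$ then $f$ has order at most $d$.
\end{Proposition}
\begin{Proof}
Consider the rows indexed by the paths with $1,\ldots,d+1$ edges, each rooted at an end. They are linearly dependent, so for some $m\le d+1$ there is a relation
$$f(H[m])=\sum_{j=1}^{m-1}b_jf(H[j]),$$
valid for all $H$. If $m=d+1$ this is (\ref{rec}). Otherwise apply it to $H[d+1-m]$, rooted at the free end of the new path, in place of $H$.
\end{Proof}

\begin{Rem}
Nothing is assumed here about gluing along two or more vertices. By the finite rank theorem of Godlin, Kotek and Makowsky \cite{GKM}, the hypothesis holds, for some $d$, for the evaluations of any graph polynomial definable in monadic second-order logic.
\end{Rem}

\subsection{Algebraic encodings}

Graphs of bounded tree-width can be built from graphs with a bounded number of marked vertices, by gluing, adding edges, and creating or forgetting marks. In the method of \cite{SMK,BPS,BS} one tries to represent each object by a tuple of fixed length over a field $K$, so that each operation is computed by a fixed rational expression. The field may be large, for instance a field of rational functions or of Laurent series. Since $H\mapsto H[j]$ is a composite of the basic operations, any such representation gives an invariant of the following kind.

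\begin{Def}
An invariant $f=(f_1,\ldots,f_m)$ of graphs of tree-width at most $k$, with values in $K^m$, is {\em algebraic} if there are
\par\noindent(1)\quad a map $e$ from rooted graphs of tree-width at most $k$ to $K^n$, for some $n$, and
\par\noindent(2)\quad polynomials $p_{j1},\ldots,p_{jm},r_j\in K[X_1,\ldots,X_n]$, for each $j\ge1$,
\par\noindent such that $r_j(e(H))\ne0$ and
$$f_i(H[j])=p_{ji}(e(H))/r_j(e(H))$$
for all $i$, $j$ and $H$.
\end{Def}

No bound is placed on the degrees, and the polynomials for different $j$ need not be related.

\section{Graphs which agree on all short paths}

Our results rest on the following statement, which does not mention invariants.

\begin{Theorem}\label{main}
For every $d\ge1$ there are connected rooted graphs $H_d$ and $H'_d$ of tree-width at most five, with the same number of vertices, and vertices $u\in H_d$ and $u'\in H'_d$, such that
\par\noindent{\rm(1)}\quad for $1\le j\le d$ there is an isomorphism $H_d[j]\to H'_d[j]$ taking $u$ to $u'$,
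\par\noindent{\rm(2)}\quad for $j>d$ the graphs $H_d[j]$ and $H'_d[j]$ are not isomorphic,
\par\noindent{\rm(3)}\quad $H_d[d+1]$ has fewer than $2^d(d+13)$ vertices.
\end{Theorem}

The proof occupies sections 4 and 5, and its plan is as follows. We work with graphs having two marked vertices, and ask whether some automorphism exchanges the two. We define a bracket $[A,B]$ of such graphs which has an automorphism of this kind whenever $A$ has one, and also whenever $A\cong B$. Suppose that $A$ contains a path of variable length $j$, and let $B$ be a copy of $A$ in which the length has been fixed at a new value $k$. Then $[A,B]$ is symmetric for all the values of $j$ which made $A$ symmetric, and for $j=k$ as well. It still contains only one variable path, so the step can be repeated.

We first draw the consequences.

\begin{Notation}
Write $G_d=H_d[d+1]$ and $G'_d=H'_d[d+1]$. For a rooted graph $F$, write $F+G_d$ for the disjoint union of $F$ and $G_d$ together with an edge from the root of $F$ to $u$. Define $F+G'_d$ in the same way, using $u'$.
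\end{Notation}

\begin{Theorem}\label{linear}
The graphs $G_d$ and $G'_d$ are not isomorphic, and have tree-width at most five. Every invariant $f$ of order at most $d$ satisfies $f(G_d)=f(G'_d)$, and $f(F+G_d)=f(F+G'_d)$ for every rooted graph $F$.
\end{Theorem}
\begin{Proof}
The first sentence follows from theorem \ref{main}, since attaching a path keeps the tree-width at most five. By (\ref{rec}) and part (1) of that theorem,
$$f(G_d)=\sum_{j=1}^dc_jf(H_d[j])=\sum_{j=1}^dc_jf(H'_d[j])=f(G'_d).$$
The isomorphisms in part (1) take $u$ to $u'$, so they extend over a copy of $F$ joined to these vertices. The same calculation therefore applies with $F$ attached.
\end{Proof}

\begin{Corollary}\label{spin}
The graphs $G_q$ and $G'_q$ have the same partition function in every spin model and every edge model with $q$ states, over any commutative ring. They also agree under every invariant whose one-vertex connection matrix has rank at most $q$.
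\end{Corollary}
\begin{Proof}
Use propositions \ref{models} and \ref{rank}.
\end{Proof}

\begin{Rem}
By part (3) of theorem \ref{main}, a model which distinguishes all graphs of tree-width at most five with at most $n$ vertices needs at least $(1-o(1))\log_2n$ states.
\end{Rem}

\begin{Theorem}\label{algebraic}
For $k\ge5$ no algebraic invariant is complete on the graphs of tree-width at most $k$.
\end{Theorem}
\begin{Proof}
Take two sets of $n$ variables, $X$ and $X'$. Let $I_d\subset K[X,X']$ be the ideal generated by the polynomials
$$p_{ji}(X)\,r_j(X')-p_{ji}(X')\,r_j(X),\qquad 1\le j\le d,\quad 1\le i\le m.$$
The point $(e(H),e(H'))$ is a zero of $I_d$ exactly when $f(H[j])=f(H'[j])$ for $1\le j\le d$. The ideals increase with $d$, so $I_d=I_{d+1}$ for some $d$, by Hilbert's basis theorem.

By theorem \ref{main} the point $(e(H_d),e(H'_d))$ is a zero of $I_d$. It is then a zero of $I_{d+1}$, and so $f(G_d)=f(G'_d)$.
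\end{Proof}

\section{A bracket for dipoles}

\begin{Def}
A {\em dipole} is a connected graph with an ordered pair of distinct vertices, its {\em poles}. An isomorphism of dipoles must take first pole to first pole and second to second. The {\em reverse} $\overline A$ of a dipole $A$ is the same graph with its poles in the opposite order, and $A$ is {\em reversible} if $A\cong\overline A$.
\end{Def}

\begin{Def}
The {\em frame} is the graph on the fourteen vertices
$$x,\quad y,\quad v_i,\ s_i,\ t_i\quad(i\in{\bf Z}/4),$$
with edges
$$v_is_i,\quad s_it_i,\quad t_iv_{i+1},\quad xs_i,\quad yt_i.$$
The {\em bracket} $[A,B]$ of two dipoles is formed from disjoint copies of $A$, $B$ and the frame. The poles of $A$ are identified, in order, with $v_0,v_2$, and those of $B$ with $v_1,v_3$. The result is a dipole with poles $x,y$.
\end{Def}

The frame is a ring of twelve vertices with two hubs. Choosing which hub is to be the first pole amounts to choosing a direction round the ring, from each $s_i$ towards $t_i$. The next two lemmas make this precise.

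\begin{Lemma}\label{reflect}
For any dipoles $A$ and $B$ we have
$$\overline{[A,B]}\cong[\overline A,B]\cong[B,A].$$
\end{Lemma}
\begin{Proof}
For each $c\in{\bf Z}/4$ the frame has an automorphism
$$v_i\mapsto v_{c-i},\qquad s_i\mapsto t_{c-i-1},\qquad t_i\mapsto s_{c-i-1},\qquad x\leftrightarrow y.$$
When $c=2$ it exchanges $v_0$ with $v_2$ and fixes $v_1$ and $v_3$. Together with the identity maps on the graphs $A$ and $B$, it gives an isomorphism of graphs $[A,B]\to[\overline A,B]$ which exchanges the poles.

When $c=1$ it exchanges $v_0$ with $v_1$ and $v_2$ with $v_3$. In the same way it gives an isomorphism of graphs $[A,B]\to[B,A]$ which exchanges the poles.
\end{Proof}

\begin{Lemma}\label{rotate}
If $[A,B]\cong[A',B']$ then, up to isomorphism of dipoles, the pair $(A',B')$ is one of
$$(A,B),\qquad(\overline B,A),\qquad(\overline A,\overline B),\qquad(B,\overline A).$$
\end{Lemma}
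\begin{Proof}
Let $\phi$ be an isomorphism. It fixes $x$ and $y$, so it permutes the $s_i$, which are the neighbours of $x$, and the $t_i$, which are the neighbours of $y$.

Suppose that $\phi(s_i)=s_l$. The neighbours of $s_i$ are $x$, $t_i$ and $v_i$, so $\phi(t_i)=t_l$ and $\phi(v_i)=v_l$. The neighbours of $t_i$ are $y$, $s_i$ and $v_{i+1}$, so $\phi(v_{i+1})=v_{l+1}$. Now $s_{l+1}$ is the only neighbour of $x$ adjacent to $v_{l+1}$, so $\phi(s_{i+1})=s_{l+1}$. Hence $\phi$ adds a constant $c\in{\bf Z}/4$ to all the indices in the frame.

When $x$, $y$ and all the $s_i$ and $t_i$ are deleted from $[A,B]$, the components which remain are $A$ and $B$. So $\phi$ maps $A$ onto the component containing $v_c$ and $v_{c+2}$, taking its poles to these vertices in this order. It maps $B$ onto the other component, taking its poles to $v_{c+1}$ and $v_{c+3}$. The cases $c=0,1,2,3$ give the four pairs listed.
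\end{Proof}

\begin{Proposition}\label{reversible}
The dipole $[A,B]$ is reversible if and only if $A$ is reversible, or $B$ is reversible, or $B\cong A$, or $B\cong\overline A$.
\end{Proposition}
\begin{Proof}
If $[A,B]$ is reversible then $[A,B]\cong[\overline A,B]$, by lemma \ref{reflect}. Apply lemma \ref{rotate} with $(A',B')=(\overline A,B)$. Its four cases give respectively $\overline A\cong A$, $B\cong A$, $B\cong\overline B$ and $B\cong\overline A$.

Conversely, lemma \ref{reflect} shows at once that $[A,B]$ is reversible when $A\cong\overline A$ or $A\cong B$. The other two cases follow by applying this to $[B,A]$ and to $[\overline A,B]$, each of which is isomorphic to the reverse of $[A,B]$.
\end{Proof}

\begin{Def}
A dipole is {\em narrow} if it has a tree decomposition with at most six vertices in each bag, in which some bag contains both poles.
\end{Def}

\begin{Lemma}\label{narrow}
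If $A$ and $B$ are narrow then so is $[A,B]$. If $A$ and $B$ contain no triangle then neither does $[A,B]$.
\end{Lemma}
\begin{Proof}
Take a central bag $\{x,y,v_0,v_1,v_2,v_3\}$. Join to it the four bags $\{x,y,v_i,v_{i+1},s_i,t_i\}$, which between them contain every edge of the frame. Join to it also the given decompositions of $A$ and $B$, each by a bag containing its two poles. This is a decomposition of the required kind.

The three neighbours of $s_i$ are pairwise non-adjacent, as are those of $t_i$, so these vertices lie in no triangle. Every edge of the frame meets one of them. Any triangle therefore lies in $A$ or in $B$.
\end{Proof}

\section{Iterated brackets: proof of the main theorem}

For $j\ge0$ let $C_0(j)$ be the dipole consisting of an edge between the two poles, together with a path of $j$ edges attached at the first pole. Call this first pole the {\em base point}.

\begin{Def}
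For $k\ge1$ and $j\ge0$ set
$$C_k(j)=[\,C_{k-1}(j),\,C_{k-1}(k)\,].$$
The base point of $C_k(j)$ is that of the first entry $C_{k-1}(j)$.
\end{Def}

The second entry does not depend on $j$. It follows by induction that $C_k(j)$ is given from $C_k(0)$ by attaching a path of $j$ edges at the base point. In particular
\begin{equation}\label{count}
|V(C_k(j))|=|V(C_k(0))|+j.
\end{equation}
By lemma \ref{narrow} all these dipoles are narrow and contain no triangle.

\begin{Proposition}\label{chain}
For $j\ge1$ and $k\ge0$ the dipole $C_k(j)$ is reversible if and only if $j\le k$.
\end{Proposition}
\begin{Proof}
We use induction on $k$. The poles of $C_0(j)$ have degrees $2$ and $1$, so it is not reversible.

For $k\ge1$ apply proposition \ref{reversible} to $A=C_{k-1}(j)$ and $B=C_{k-1}(k)$. By induction $B$ is not reversible, while $A$ is reversible exactly when $j\le k-1$. If $j=k$ then $A\cong B$. If $j\ne k$ then $B$ is isomorphic to neither $A$ nor $\overline A$, by (\ref{count}).
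\end{Proof}

It remains to pass from dipoles to graphs, in such a way that the poles can still be recognised.

\begin{Def}
Let $A$ be a dipole whose poles are not adjacent. Its {\em closure} ${\rm cl}(A)$ is formed by joining the poles by an edge, and adding two new vertices which make a triangle with the first pole.
\end{Def}

\begin{Lemma}\label{closure}
Let $A=C_k(j)$ with $k\ge1$. If $A$ is reversible then there is an isomorphism ${\rm cl}(A)\to{\rm cl}(\overline A)$ which matches the new vertices in either prescribed order. If $A$ is not reversible then these two graphs are not isomorphic.
\end{Lemma}
\begin{Proof}
An isomorphism $A\to\overline A$ extends to the closures, and the two new vertices are interchangeable. This gives the first statement.

For the second, note that $A$ has no triangle and that its poles have no common neighbour. Each closure thus contains just one triangle, and the first pole is the only vertex of this triangle with degree greater than $2$. The neighbours of the first pole are the two new vertices, four vertices of the ring with degree $3$, and the second pole, with degree $5$.

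Any isomorphism ${\rm cl}(A)\to{\rm cl}(\overline A)$ therefore respects the first pole, the second pole and the pair of new vertices. It restricts to an isomorphism of dipoles $A\to\overline A$.
\end{Proof}

\begin{Proof}[ of theorem \ref{main}]
Set
$$H_d={\rm cl}(C_d(0)),\qquad H'_d={\rm cl}\bigl(\overline{C_d(0)}\bigr),$$
each rooted at the base point. Let $u$ and $u'$ be new vertices of the respective closures. Both graphs are connected, and they have the same number of vertices. They have tree-width at most five, since $C_d(0)$ is narrow and the triangle can be placed in one further bag.

Now $H_d[j]={\rm cl}(C_d(j))$ and $H'_d[j]={\rm cl}\bigl(\overline{C_d(j)}\bigr)$. Parts (1) and (2) follow from proposition \ref{chain} and lemma \ref{closure}.

For part (3) let $n_k$ be the number of vertices of $C_k(d+1)$. Then $n_0=d+3$, and $n_k\le2n_{k-1}+10$ for $1\le k\le d$, by (\ref{count}). Hence $n_d+10\le2^d(d+13)$, and the closure adds only two vertices.
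\end{Proof}

\section{Typical graphs and highly connected graphs}

Schwenk \cite{S} showed that almost all trees are cospectral with some other tree, by exchanging one limb for another. The second equality in theorem \ref{linear} allows us to argue in the same way.

Fix $d$, and call two graphs {\em equivalent} if they agree under every invariant of order at most $d$. Regard $G_d$ and $G'_d$ now as rooted at $u$ and $u'$, and write $h$ for their common number of vertices.

\begin{Def}
A {\em pendant piece} of a graph $\Gamma$ is a connected induced subgraph which is joined to the rest of $\Gamma$ by exactly one edge. It is rooted at its end of that edge. A {\em limb} is a pendant piece with $h$ vertices, lying in a component with more than $2h$ vertices.
\end{Def}

\begin{Lemma}\label{limbs}
Suppose that $\Gamma$ has $m$ limbs isomorphic to $G_d$, as rooted graphs. Replacing them one at a time by $G'_d$ gives $m$ further graphs. These $m+1$ graphs are equivalent and pairwise non-isomorphic.
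\end{Lemma}
\begin{Proof}
They are equivalent by theorem \ref{linear}.

Two pendant pieces in one component are cut off by bridges, so they are nested, or disjoint, or together contain every vertex of the component. For distinct limbs the first and last cases are excluded by their sizes. Thus distinct limbs of any graph are disjoint.

Apply this both before and after a replacement. Every limb other than the one replaced avoids it, and so is a limb of both graphs, with the same root. Each replacement therefore lowers the number of limbs isomorphic to $G_d$ by exactly one.
\end{Proof}

\begin{Corollary}
There are arbitrarily large sets of equivalent, pairwise non-isomorphic, connected graphs of tree-width at most five.
\end{Corollary}
\begin{Proof}
Join many copies of $G_d$ by single edges to a long path, and use lemma \ref{limbs}.
\end{Proof}

A minor-closed class of graphs is {\em addable} if it is closed under disjoint union and under adding an edge between different components. It is {\em proper} if it omits some graph. We use the pendant appearances theorem of McDiarmid, Steger and Welsh, in the following form.

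\begin{Theorem}[\cite{MSW,McD}]\label{pendant}
Let $\cal A$ be a proper addable minor-closed class, and let $F$ be a connected rooted graph in $\cal A$. There is $a>0$ such that, for all large $n$, the proportion of graphs in $\cal A$ on the vertex set $\{1,\ldots,n\}$ with fewer than $an$ pendant pieces isomorphic to $F$ is at most $e^{-an}$.
\end{Theorem}

\begin{Theorem}\label{typical}
Let $\cal A$ be a proper addable minor-closed class which contains all graphs of tree-width at most five. For each $d$ there is $a>0$ with the following property. For all large $n$, all but a proportion at most $e^{-an}$ of the graphs in $\cal A$ on $\{1,\ldots,n\}$ are equivalent to more than $an$ pairwise non-isomorphic graphs in $\cal A$ with $n$ vertices.
\end{Theorem}
\begin{Proof}
Form $F$ from $G_d$ by attaching a path of $h+1$ edges at $u$, and root it at the free end of this path. A pendant copy of $F$ in a graph $\Gamma$ contains a limb isomorphic to $G_d$. The copy can be recovered from this limb, by adding the next $h+1$ vertices along the path leaving it, all of which have degree $2$ in $\Gamma$. So $\Gamma$ has at least as many limbs isomorphic to $G_d$ as it has pendant copies of $F$.

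Now apply theorem \ref{pendant} and lemma \ref{limbs}. A replacement consists of deleting vertices, taking a disjoint union with $G'_d$, and adding an edge between different components. It therefore stays within $\cal A$.
\end{Proof}

\begin{Rem}
The theorem applies to the graphs of tree-width at most $k$ for any $k\ge5$, and to the graphs with no $K_t$ minor for any $t\ge7$. It may be compared with the conjecture of Bollob\'as, Pebody and Riordan \cite{BPR} that, among all graphs, almost every one is determined by its Tutte polynomial alone.
\end{Rem}

Our examples so far have cut vertices. For spin models this is easily avoided.

\begin{Proposition}
For all $q\ge1$ and $c\ge0$ there are two non-isomorphic $(c+1)$-connected graphs of tree-width at most $c+5$ which have the same partition function in every spin model with $q$ states.
\end{Proposition}
\begin{Proof}
Add $c$ new vertices to each of $G_q$ and $G'_q$, adjacent to one another and to all the old vertices. The resulting graphs are $(c+1)$-connected, and placing the new vertices in every bag gives the bound on tree-width. The new vertices are the only ones adjacent to all others, so an isomorphism would restrict to one between $G_q$ and $G'_q$.

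Fix states $b_1,\ldots,b_c$ on the new vertices. The sum over the states of the old vertices is a common factor times the partition function of $G_q$, or of $G'_q$, in the model with vertex weights $\alpha_a\beta_{ab_1}\cdots\beta_{ab_c}$ and the same matrix $\beta$. These agree by corollary \ref{spin}. Now sum over $b_1,\ldots,b_c$.
\end{Proof}

Thus forests admit a complete algebraic invariant, while graphs of tree-width five do not. The bracket used here cannot lower the second figure. Contract the ring of the frame onto $v_0,\ldots,v_3$, and use paths in $A$, in $B$ and outside the bracket to join the three pairs of poles; the result is a $K_6$ minor. Any counterexample of tree-width two, three or four will need a different construction.

\end{document}
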